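\documentclass{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Obl}{\Omega_{bl}}
\newcommand{\uapp}{u^\eps_{app}}
\newcommand{\unav}{u^\eps_{nav}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Optimal wall laws for a power-law fluid over a rough surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Resolving the asperities of a wall in a flow computation is expensive. One usually replaces the wall by a nearby plane, and imposes there an effective boundary condition, or \emph{wall law}. The aim of this paper is to identify this condition for power-law fluids, and to measure the error that it produces.

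For Newtonian fluids, the picture goes back to Achdou, Pironneau and Valentin \cite{APV} and to J\"ager and Mikeli\'c \cite{JM1,JM2}. A periodic roughness of size $\eps$ acts as a Navier slip condition, with a slip length of order $\eps$. The error is $O(\eps^{3/2})$ in $L^2$, and $O(\eps^2)$ on the flow rate. The theory now covers periodic John domains \cite{HZ,Zh} and random walls \cite{BG,GV,HLZ}.

\medskip
We work in dimension $d\ge2$, and set $\T=(\R/\mathbb{Z})^{d-1}$. The space of horizontal vectors is $\HH=\R^{d-1}\times\{0\}$. The geometry is as follows.
\begin{itemize}
\item The roughness is described by an open set $\Obl\subset\T\times\R$ such that
\begin{equation}\label{geom}
\{y_d>0\}\subset\Obl\subset\{y_d>-1\}.
\end{equation}
\emph{Nothing else is assumed on $\Obl$.}
\item For $1/\eps\in\N$, the channel is $\Omega^\eps=\{x\in\T\times\R:\ x/\eps\in\Obl,\ x_d<1\}$. Its flat part is $\Omega=\T\times(0,1)$, and its rough part is $R^\eps=\Omega^\eps\setminus\Omega$.
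\end{itemize}
Given $1<p<\infty$ and a unit vector $f\in\HH$, we consider
\begin{equation}\label{EQ}
-\dive S(Du^\eps)+\na\pi^\eps=f,\quad \dive u^\eps=0\quad\mbox{in }\Omega^\eps,\qquad u^\eps|_{\pa\Omega^\eps}=0,
\end{equation}
where $Du$ is the symmetric gradient and $S(Q)=|Q|^{p-2}Q$. The solution $u^\eps$ is the unique minimizer of $\int\frac1p|Du|^p-f\cdot u$ among divergence-free fields of $W^{1,p}_0(\Omega^\eps)$. Fields are extended by zero across the rough wall.

This problem was studied by G\'erard-Varet and Wr\'oblewska-Kami\'nska \cite{GW}, for $d=2$ and a wall given by a $C^{2,\alpha}$ graph. They constructed the boundary layer, proved that it converges exponentially to a constant, and built an approximation of $u^\eps$ whose error in $W^{1,p}(\Omega^\eps)$ is
\begin{equation}\label{old}
O\big((\eps|\ln\eps|)^{1+\frac1{p'}}\big)\quad\mbox{for }p\le2,\qquad
O\big((\eps|\ln\eps|)^{\frac1{p-1}+\frac1p}\big)\quad\mbox{for }p\ge2 .
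\end{equation}
They expected the first bound not to be optimal, and remarked that the logarithm could be removed from the second. They also proposed a wall law $u=\eps\F(\pa_2u)$, leaving the properties of the map $\F$ open. We know of no later improvement of \eqref{old}.

\medskip
Our results hold in any dimension, under the sole assumption \eqref{geom}. The constants in the upper bounds depend only on $p$ and $d$.
\begin{itemize}
\item \emph{Error estimates} (Theorems \ref{thError} and \ref{thOpt}). We construct a first order approximation with error
\[
O\big(\eps^{1+\frac1p}\big)\quad\mbox{for }p\le2,\qquad O\big(\eps^{\frac1{p-1}+\frac1p}\big)\quad\mbox{for }p\ge2,
\]
and we show that both exponents are optimal. As $p\to1$, the first one tends to $2$, while the one in \eqref{old} tends to $1$. The first rate is attained for every wall considered in \cite{GW}. For $p>2$, the formally expected rate $\eps^{1+1/p}$ is false in general.
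\item \emph{Form of the wall law} (Theorem \ref{thSlip}). The map $\F$ is determined by a scalar slip length, given by a minimization problem. In the plane, it is Navier's linear law for every $p$. If $d\ge3$ and $p\ne2$, it is linear only when it is isotropic.
\item \emph{Accuracy of the wall law} (Theorem \ref{thWall}). For all $p$ and $d$, we find the leading term of the error in $L^p$, of order $\eps^{1+1/p}$, and we compute the flow rate up to $O(\eps^2)$. If $d=2$ or $p\le2$, the error outside the boundary layer is $O(\eps^2)$, which is optimal.
\end{itemize}
Two questions about shear thickening fluids remain open; see Section \ref{secComment}.

The main idea is to view the channel flow and the boundary layer as two instances of one convex minimization problem, and to compare them on a single periodicity cell. This has two benefits. The Saint-Venant estimate then needs no Lipschitz bound on the solution, which the available regularity theory provides only in the plane (see \cite{DKS}). Moreover, the slip velocity in the direction of the stress is expressed through the minimal energy, and so is more stable than the solution itself.

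\medskip
We end with a few words on related work. Our Saint-Venant argument adapts that of \cite{GW}; for pipes, see \cite{MP}. We use the shifted $N$-functions of \cite{DE} and the inequalities of \cite{DRS}. Lemma \ref{lemReg} follows the classical blow-up method of partial regularity \cite{Ev,FS}. For Newtonian fluids, direction-dependent slip lengths appear in \cite{LMP}, and variational descriptions of the slip in \cite{BDG}. Perturbative formulas for weakly shear thinning fluids over superhydrophobic surfaces are given in \cite{Cr}.

\section{Boundary layer analysis}

We first fix the notation. Let
\[
r=\max(2,p),\qquad \kappa=\frac1{r-1}=\min\Big(1,\frac1{p-1}\Big).
\]
We write $Z_n=\T\times(n,n+1)$, and $\langle\cdot\rangle$ for the mean over $\T$ at a fixed height. For symmetric matrices $P,Q$ and for $k,t\ge0$, set
\[
W(P|Q)=\tfrac1p|P|^p+\tfrac1{p'}|Q|^p-S(Q):P,\qquad V(Q)=|Q|^{\frac{p-2}2}Q,\qquad
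\psi_k(t)=\int_0^t(k+s)^{p-2}s\,ds,
\]
and $\psi=\psi_1$. The inequalities that link these quantities are listed in the appendix. For $\xi,\tau\in\HH$, let
\[
A(\xi)=\tfrac12(\xi\otimes e_d+e_d\otimes\xi),\qquad
\Gamma(\tau)=\tfrac1{p'}2^{p'/2}|\tau|^{p'},\qquad \Theta(\tau)=\na\Gamma(\tau)=2^{p'/2}|\tau|^{p'-2}\tau .
\]
The vector $\Theta(\tau)$ is the shear rate produced by the shear stress $\tau$. Indeed, for $\xi=\Theta(\tau)$ and any periodic field $\varphi$,
\begin{equation}\label{shear}
S(A(\xi))=2A(\tau),\qquad \tfrac1{p'}|A(\xi)|^p=\Gamma(\tau),\qquad
\langle S(A(\xi)):D\varphi\rangle=\tau\cdot\pa_d\langle\varphi\rangle .
\end{equation}
Unless otherwise stated, $C,c,\delta>0$ depend only on $p$ and $d$, and may change from line to line.

\medskip
For $H\in\{2,3,\dots\}\cup\{\infty\}$, let $X_H$ be the space of divergence-free fields $v$ on $\T\times(-\infty,H)$ such that:
\begin{itemize}
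\item $v$ is in $W^{1,p}$ below any finite height;
\item $\chi(y_d)v\in W_0^{1,p}(\Obl)$ for every smooth $\chi$ that vanishes on $[1,\infty)$;
\item if $H<\infty$, the trace of $v$ on $\{y_d=H\}$ is a constant.
\end{itemize}
Such fields vanish for $y_d<-1$, and satisfy $\langle v_d\rangle=0$ at every height. A set of \emph{data} is a triple $(\tau,\mu,H)$ with $\tau,\mu\in\HH$, where $\mu=0$ and $\tau\ne0$ if $H=\infty$. We associate to it
\[
g(t)=\Theta(\tau-t\mu),\qquad a(y)=A(g(y_d)),\qquad U(y)=\int_0^{y_d^+}g(t)\,dt,\qquad
J(v)=\int W(Dv\,|\,a).
\]
In this section, integrals with no indicated domain are over $\T\times(-1,H)$.

\begin{Theorem}\label{thWP} {\bf (Well-posedness)}
The functional $J$ has a unique minimizer $v$ in $X_H$, and
\begin{equation}\label{mbound}
0\le m:=J(v)\le\tfrac1{p'}\int_{Z_{-1}}|a|^p .
\end{equation}
It is the only element of $X_H$ with $J(v)<\infty$ such that
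\begin{equation}\label{EL}
\int\big(S(Dv)-S(a)\big):D\varphi=0\qquad\mbox{for all }\varphi\in X_H\mbox{ with }\int\psi(|D\varphi|)<\infty .
\end{equation}
\end{Theorem}

We always write $w=v-U$. Thus $Dw=Dv-a$ for $y_d>0$, and $Dw=Dv$ for $y_d<0$. For the data $(\tau,0,\infty)$ and $\xi=\Theta(\tau)$, we denote $w$ by $u^\xi_{bl}$. By \eqref{EL}, it is a weak solution of
\[
-\dive S\big(A(\xi)\one_{y_d>0}+Du^\xi_{bl}\big)+\na\pi_{bl}=0,\quad\dive u_{bl}^\xi=0\quad\mbox{in }\Obl,\qquad u_{bl}^\xi|_{\pa\Obl}=0 .
\]
In the setting of \cite{GW}, this is the boundary layer constructed there. By uniqueness, $u_{bl}^{t\xi}=t\,u_{bl}^\xi$ for all real $t\neq0$. We put $u_{bl}^0=0$.

\begin{Theorem}\label{thEC} {\bf (Exponential convergence)}
There are an integer $L=L(p,d)\ge1$ and a map $\F:\HH\to\HH$ such that
\[
\|u^\xi_{bl}-\F(\xi)\|_{W^{1,p}(Z_n)}\le C|\xi|e^{-\delta n}\quad(n\ge0),\qquad
|u^\xi_{bl}-\F(\xi)|+|Du^\xi_{bl}|\le C|\xi|e^{-\delta y_d}\quad(y_d\ge L).
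\]
\end{Theorem}

\begin{Theorem}\label{thSlip} {\bf (Slip law)}
For a unit vector $\omega\in\HH$, define the slip length
\[
\lambda(\omega)=1-2^{p/2}p'\min_{v\in X_\infty}\int_{\T\times(-1,\infty)}W(Dv\,|\,A(\omega)).
\]
Then $\lambda$ is an even $C^1$ function on the unit sphere $\mathbb S$ of $\HH$, with values in $[0,1]$. It does not decrease when $\Obl$ is enlarged, and
\begin{equation}\label{formulaF}
\F(\xi)=\lambda(\omega)\,\xi+\frac{|\xi|}{p'}\,\na_{\mathbb S}\lambda(\omega),\qquad\omega=\frac\xi{|\xi|}.
\end{equation}
If $d=2$, then $\F(\xi)=\lambda\xi$ for a constant $\lambda$. If $p\neq2$, then $\F$ is linear if and only if $\lambda$ is constant.
\end{Theorem}

\subsection{Well-posedness}

{\em Proof of Theorem \ref{thWP}.} The field $U$ belongs to $X_H$, and $J(U)$ is the right-hand side of \eqref{mbound}. By \eqref{A1}, \eqref{A3} and Korn's inequality \eqref{Korn}, a minimizing sequence is bounded in $W^{1,p}$ below any finite height. The space $X_H$ is closed under the corresponding weak convergence, and $J$ is convex. Hence a minimizer exists.

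We get \eqref{EL} by differentiating $J(v+t\varphi)$. If $H=\infty$, then $a$ is a nonzero constant, and the differentiation is justified by \eqref{A1}, \eqref{A2} and dominated convergence. Finally, the difference of two solutions of \eqref{EL} with finite energy is an admissible test field. Strict monotonicity of $S$ and \eqref{Korn} show that it is zero. \qed

\subsection{Saint-Venant estimate}

We call the data \emph{normalized} if
\[
\tfrac14\le|\tau|\le1,\qquad H\ge16,\qquad|\mu|\le1/H .
\]
Then $|a|\le C$ everywhere, and $|a|\ge c$ for $y_d\le H/8$. In the latter region, $\psi_{|a|}$ is comparable to $\psi$.

We shall use the truncation $K_n$ of Lemma \ref{lemK}. It leaves a field unchanged below $Z_n$, makes it constant above $Z_n$, and keeps it divergence-free.

\begin{Proposition}\label{propSV}
For normalized data, let $s=\int\pa_dw\in\HH$. Then, for $0\le n<H$,
\begin{equation}\label{SV}
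E(n):=\int_{y_d>n}W(Dv|a)\le Ce^{-\delta n},\qquad\|w-s\|_{W^{1,p}(Z_n)}\le Ce^{-\delta n}.
\end{equation}
Moreover, $|s|+\|w\|_{W^{1,p}(Z_{-1})}\le C$.
\end{Proposition}

{\em Proof.} Let $0\le n\le H/8-1$, and take $\varphi=w-K_nw$ in \eqref{EL}. This field vanishes below $Z_n$, and $D\varphi=Dv-a$ above $Z_n$. By \eqref{A1}, \eqref{A2} and Lemma \ref{lemK},
\[
E(n+1)\le C\int_{Z_n}\psi'(|Dw|)\,|D\varphi|\le C\int_{Z_n}\psi(|Dw|)\le C\big(E(n)-E(n+1)\big).
\]
Since $E(0)\le m\le C$, this gives $E(n)\le Ce^{-\delta n}$ for $n\le H/8$. For the other values of $n$, we use $E(n)\le E(\lfloor n/8\rfloor)$.

From \eqref{A3} and \eqref{Korn}, we then get $\|\na w\|_{L^p(Z_n)}\le Ce^{-\delta n}$ for $-1\le n<H$. The remaining bounds follow from $s-\langle w\rangle(t)=\int_{y_d>t}\pa_dw$ and Poincar\'e's inequality. \qed

To obtain pointwise bounds, we only need regularity near a nonzero constant strain.

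\begin{Lemma}\label{lemReg}
Let $0<k<1$. There are $\eta,C>0$, depending on $k,p,d$, with the following property. Let $B\subset\R^d$ be a ball, and let $v\in W^{1,p}(B)$ be divergence-free, with $\int_BS(Dv):D\varphi=0$ for all divergence-free $\varphi\in W^{1,p}_0(B)$. Let $Q$ be a symmetric trace-free matrix such that
\[
k\le|Q|\le1/k,\qquad\Phi:=\frac1{|B|}\int_B\psi(|Dv-Q|)\le\eta .
\]
If the center $y$ of $B$ is a Lebesgue point of $Dv$, then $|Dv(y)-Q|\le C\Phi^{1/2}$.
\end{Lemma}
The proof is given in the appendix.

\medskip
{\em Proof of Theorem \ref{thEC}.} By homogeneity, we may assume that $(\tau,0,\infty)$ is normalized. We set $\F(\xi)=s$, so that the first bound is \eqref{SV}. Next, we apply Lemma \ref{lemReg} with $Q=A(\xi)$ to the balls of radius $1/2$ centered at large heights. By \eqref{SV}, $\Phi\le Ce^{-\delta y_d}$, which gives the bound on $Du_{bl}^\xi$. The pointwise bound on $u^\xi_{bl}-\F(\xi)$ follows from \eqref{Korn} in $L^q$, $q>d$, and Morrey's inequality. \qed

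We record two identities. First, for $H=\infty$ and $\zeta\in\HH$, we may take $\varphi=\zeta\min(y_d^+,t)$ in \eqref{EL}. We get
\begin{equation}\label{meanstress}
\int_{0<y_d<t}\big(S(Dv)-S(a)\big):A(\zeta)=0,\qquad0<t\le\infty .
\end{equation}
The integral converges absolutely for $t=\infty$, by \eqref{SV}.

Second, for all normalized data, $\int(S(Dv)-S(a)):Dv=0$. For $H<\infty$, this is \eqref{EL} with $\varphi=v$. For $H=\infty$, it is \eqref{EL} with $\varphi=w$, added to \eqref{meanstress}. Subtracting $1/p$ times this integral from $J(v)$, and using \eqref{shear}, we find
\[
p'm=\int S(a):(a-Dv)=\int_{-1}^0(\tau-t\mu)\cdot g(t)\,dt-\int_{-1}^H(\tau-t\mu)\cdot\pa_t\langle w\rangle\,dt .
\]
The exponential decay of $\na w$ then yields
\begin{equation}\label{euler}
\big|\,p'm-\tau\cdot(\Theta(\tau)-s)\,\big|\le C|\mu| .
\end{equation}

\subsection{Stability with respect to the data}

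The next proposition is the core of the paper.

\begin{Proposition}\label{propStab}
Let $(\tau,\mu,H)$ and $(\tau_0,0,\infty)$ be normalized. Denote by $v,w,s,m$ and $v_0,w_0,s_0,m_0$ the associated quantities, and let $\rho=|\tau-\tau_0|+1/H$. Then
\begin{gather}
\|\na(w-w_0)\|_{L^p(Z_n)}\le C\rho^\kappa e^{-\delta n}\quad(-1\le n<H),\qquad|s-s_0|\le C\rho^\kappa,\label{stab1}\\
|m-m_0|+|\tau_0\cdot(s-s_0)|\le C\rho .\label{stab2}
\end{gather}
\end{Proposition}

{\em Proof.} By Proposition \ref{propSV}, we may assume that $\rho>0$ is small. Let $\xi=\Theta(\tau_0)$, $A=A(\xi)$ and $N=\lfloor\rho^{-1/2}\rfloor$. We increase $L$ so that $|Dw_0|\le|A|/4$ for $y_d\ge L$. For small $\rho$, we have $L<N\le H/8-1$, and
\begin{equation}\label{aA}
|a-A|+|S(a)-S(A)|\le C\rho\,(2+y_d),\qquad|a-A|\le|A|/4\qquad\mbox{for }-1<y_d<N+1 .
\end{equation}
Note also that $e^{-\delta N}\le C\rho^2e^{-\delta n/2}$ for $n\le N$.

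\medskip
{\em Step 1: a comparison field.} It is natural to add to $v_0$ the shear flow with derivative $g-\xi$. We do so only above the height $L$. Below it, $Dv_0$ may vanish, and for $p<2$ the map $S$ is not Lipschitz at the origin. We thus set
\[
\tilde v=v_0+\int_L^{\max(y_d,L)}(g(t)-\xi)\,dt,\qquad M=D\tilde v,\qquad z=v-\tilde v .
\]
Let $\varphi\in X_\infty$ be constant for $y_d>N+1$. Subtracting the equations \eqref{EL} for $v$ and $v_0$, we obtain
\begin{equation}\label{eqz}
\int\big(S(M+Dz)-S(M)\big):D\varphi=\int R:D\varphi,\qquad R=S(a)-S(A)+S(Dv_0)-S(M).
\end{equation}
For $y_d<L$, we have $R=S(a)-S(A)$. For $L<y_d<N+1$, we have $|A|/2\le|M|\le2|A|$ and
\[
R=\int_0^1\big(S'(A+tDw_0)-S'(a+tDw_0)\big)Dw_0\,dt,\qquad\mbox{so that}\quad|R|\le C|a-A|\,|Dw_0| .
\]
By \eqref{aA} and Theorem \ref{thEC}, $|R|\le C\rho e^{-\delta y_d}$ in both regions.

\medskip
{\em Step 2: energy estimate.} For $-1\le n\le N$, let $b_n=\int_{Z_n}\psi_{|M|}(|Dz|)$. The fields $M$ and $Dz$ are bounded in $L^p(Z_n)$, so that \eqref{A3} gives
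\begin{equation}\label{bn}
\|Dz\|_{L^p(Z_n)}\le Cb_n^{1/r}.
\end{equation}
Above the height $L$, $Dz=Dw-Dw_0$. Hence $b_N\le Ce^{-\delta N}$, by \eqref{SV}.

Let $F(n)=\sum_{n\le k<N}b_k$. We take $\varphi=K_Nz$ in \eqref{eqz}, and estimate the contribution of $Z_N$ by \eqref{A1}, \eqref{A2} and Lemma \ref{lemK}. This gives
\[
F(-1)\le C\rho\sum_{k<N}e^{-\delta k}b_k^{1/r}+Ce^{-\delta N}\le C\rho\,F(-1)^{1/r}+C\rho^2 .
\]
As $r'\le2$, we infer that $F(-1)\le C\rho^{r'}$.

\medskip
{\em Step 3: decay.} For $L\le n<N$, we take $\varphi=K_Nz-K_nz$ in \eqref{eqz}. By \eqref{A3}, Lemma \ref{lemK} and Step 2, $\|D\varphi\|_{L^p(Z_k)}\le C\rho^{r'/r}$ for $n\le k\le N$. Since $1+r'/r=r'$, we find
\[
F(n+1)\le Cb_n+Cb_N+C\rho^{r'}e^{-\delta n}\le C\big(F(n)-F(n+1)\big)+C\rho^{r'}e^{-\delta n/2}.
\]
By induction, $F(n)\le C\rho^{r'}e^{-\delta n}$ for a smaller $\delta$. As $r'/r=\kappa$, \eqref{bn} shows that $\|Dz\|_{L^p(Z_n)}\le C\rho^\kappa e^{-\delta n}$ for $n<N$. Moreover,
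\[
D(w-w_0)=Dz-(a-A)\one_{0<y_d<L}.
\]
Together with \eqref{aA} and \eqref{Korn}, this proves the first bound of \eqref{stab1} for $n<N$. For $n\ge N$, it follows from \eqref{SV}, applied to $w$ and to $w_0$. Summing over $n$, and using \eqref{SV} for $w_0$ above the height $H$, we get the bound on $s-s_0$.

\medskip
{\em Step 4: comparison of the energies.} We have $m\le J(U+K_Nw_0)$. We compare the integrand with that of $m_0$, using \eqref{aA} and \eqref{A4}:
\begin{align*}
|W(Dw_0|a)-W(Dw_0|A)|&\le C\rho\,(1+|Dw_0|)&&\mbox{in }Z_{-1},\\
|W(a+Dw_0|a)-W(A+Dw_0|A)|&\le C\rho\,(2+y_d)\,\psi(|Dw_0|)&&\mbox{for }0<y_d<N .
\end{align*}
The slab $Z_N$ contributes at most $Ce^{-\delta N}$ to $J(U+K_Nw_0)$, and the integrand vanishes above it. By \eqref{SV}, $m\le m_0+C\rho$. In the same way, the competitor $\xi y_d^++K_Nw$ gives $m_0\le m+C\rho$. The bound on $\tau_0\cdot(s-s_0)$ now follows from \eqref{euler}, applied to both sets of data. \qed

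\subsection{The slip law}

{\em Proof of Theorem \ref{thSlip}.} Let $\G=\F\circ\Theta$, and let $m(\tau)$ be the minimal energy for the data $(\tau,0,\infty)$. By homogeneity and \eqref{shear},
\begin{equation}\label{mlambda}
m(\tau)=\Gamma(\tau)\big(1-\lambda(\tau/|\tau|)\big).
\end{equation}
So $0\le\lambda\le1$ by \eqref{mbound}. Evenness and monotonicity with respect to $\Obl$ are clear.

By Proposition \ref{propStab}, $m$ is Lipschitz and $\G$ is continuous on $\{\frac14<|\tau|<1\}$. Fix $\tau$ in this set, let $w$ be the corresponding boundary layer, and put $A_\sigma=A(\Theta(\sigma))$. The competitor $\Theta(\sigma)y_d^++w$ shows that
\[
m(\sigma)\le j(\sigma):=\tfrac1p\int_{Z_{-1}}|Dw|^p+\Gamma(\sigma)-\sigma\cdot\langle w\rangle(0)+\int_{y_d>0}W(A_\sigma+Dw\,|\,A_\sigma),
\]
with equality at $\sigma=\tau$. By \eqref{A4}, the last integral is differentiable. Its derivative at $\tau$ in a direction $\zeta\in\HH$ is
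\[
\int_{y_d>0}\big(S(A_\tau+Dw)-S(A_\tau)-S'(A_\tau)Dw\big):\dot A,\qquad\dot A=A(\Theta'(\tau)\zeta).
\]
The first two terms cancel by \eqref{meanstress}. The operator $S'(A_\tau)$ is symmetric, and $S'(A_\tau)\dot A=2A(\zeta)$ by \eqref{shear}. So the last term equals $-\zeta\cdot(\G(\tau)-\langle w\rangle(0))$. Hence $\na j(\tau)=\Theta(\tau)-\G(\tau)$.

It follows that $\na m=\Theta-\G$ wherever $m$ is differentiable. As $m$ is Lipschitz and $\Theta-\G$ is continuous, $m$ is $C^1$. Differentiating \eqref{mlambda}, we obtain \eqref{formulaF}.

If $d=2$, then $\mathbb S=\{\pm e_1\}$ and $\lambda$ is constant. Finally, suppose that $\F(\xi)=\Pi\xi$ for a matrix $\Pi$, with symmetric part $\Pi_s$. Then $\lambda(\omega)=\omega\cdot\Pi_s\omega$, and \eqref{formulaF} says that every $\omega$ is an eigenvector of $\Pi-\frac2{p'}\Pi_s$. This matrix is therefore a multiple of the identity. If $p\ne2$, so is $\Pi$. \qed

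The same argument gives a one-sided Lipschitz bound. On the ball $\mathcal K=\{\tau\in\HH:|\tau-f/2|\le\frac18\}$,
\begin{equation}\label{semi}
(\G(\tau)-\G(\sigma))\cdot(\tau-\sigma)\ge-C|\tau-\sigma|^2 .
\end{equation}
For $p\le2$, this follows from \eqref{stab1}. For $p>2$, \eqref{A4} shows that $|\na^2j|\le C$ on $\mathcal K$. Thus
$m(\sigma)\le m(\tau)+(\Theta(\tau)-\G(\tau))\cdot(\sigma-\tau)+C|\sigma-\tau|^2$. Exchanging $\tau$ and $\sigma$ and adding gives \eqref{semi}.

\section{Error estimates, wall laws}

From now on, $\eps$ is small enough in terms of $p$ and $d$.

\subsection{Approximation by a shear flow}

By a shear flow, we mean a horizontal field that depends only on $x_d$. The shear flows that solve the equations of \eqref{EQ} in $\Omega$ and vanish at $x_d=1$ are
\[
\U_\tau(x_d)=-\int_{x_d}^1\Theta(\tau-tf)\,dt,\qquad\tau\in\HH .
\]
We set $\Lambda(\tau)=-\U_\tau(0)$. The Poiseuille flow is $u^0=\U_{f/2}$. Its shear rate at the wall is $\xi^0=\Theta(f/2)=2^{1-p'/2}f$.

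\begin{Lemma}\label{lemShear}
For $\tau,\sigma\in\mathcal K$,
\begin{gather}
(\Lambda(\tau)-\Lambda(\sigma))\cdot(\tau-\sigma)\ge c|\tau-\sigma|^2,\label{Lmon}\\
\|\U_\tau-\U_\sigma\|_{L^\infty(\Omega)}+\|V(D\U_\tau)-V(D\U_\sigma)\|_{L^2(\Omega)}\le C|\tau-\sigma|,\qquad
\|\na(\U_\tau-\U_\sigma)\|_{L^p(\Omega)}\le C|\tau-\sigma|^{2/r}.\label{Llip}
\end{gather}
For $\tau\notin\mathcal K$, one has $|\Lambda(\tau)|\ge c(1+|\tau|)^{p'-1}$.
\end{Lemma}

{\em Proof.} The map $\Theta$ is strictly monotone, and $\Theta'(\tau-tf)\ge c\,{\rm Id}$ for $\tau\in\mathcal K$ and $0<t<\frac14$. This gives \eqref{Lmon}. Next, $|\Theta'(\tau)|\le C|\tau|^{p'-2}$ with $p'-2>-1$. So $\int_0^1|\Theta'(\tau-tf)|\,dt\le C$ on $\mathcal K$, which gives the $L^\infty$ bound. By \eqref{shear},
\[
\int_\Omega\big(S(D\U_\tau)-S(D\U_\sigma)\big):D(\U_\tau-\U_\sigma)=(\Lambda(\tau)-\Lambda(\sigma))\cdot(\tau-\sigma)\le C|\tau-\sigma|^2 .
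\]
The other two bounds of \eqref{Llip} follow from \eqref{A1} and \eqref{A3}. Lastly, the continuous map $\Lambda$ vanishes only at $f/2$, and $|\Lambda(\tau)|/|\Theta(\tau)|\to1$ at infinity. \qed

We now show that $u^\eps$ is exactly one of these shear flows, plus an exponentially localized term.

\begin{Proposition}\label{propChannel}
There is $\tau^\eps\in\HH$, with $|\tau^\eps-f/2|\le C\eps$, such that $v(y)=\eps^{-1}u^\eps(\eps y)$ is the minimizer for the data $(\tau^\eps,\eps f,1/\eps)$. With the corresponding $w$ and $s$, one has $\Lambda(\tau^\eps)=-\eps s$ and
\begin{equation}\label{decomp}
u^\eps=\U_{\tau^\eps}+\eps\,(w(\cdot/\eps)-s)\quad\mbox{in }\Omega,\qquad u^\eps=\eps\,w(\cdot/\eps)\quad\mbox{in }R^\eps .
\end{equation}
\end{Proposition}

{\em Proof.} Let $H=1/\eps$. By uniqueness, $u^\eps$ is $\eps$-periodic in the horizontal variables, so $v\in X_H$. By \eqref{EQ}, the linear form $\varphi\mapsto\int S(Dv):D\varphi-\eps f\cdot\varphi$ on $X_H$ vanishes when the top trace $\varphi(H)$ is zero. Hence it equals $(\tau^\eps-f)\cdot\varphi(H)$ for some $\tau^\eps\in\HH$. For the data $(\tau^\eps,\eps f,H)$, \eqref{shear} and an integration by parts give
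\[
\int S(a):D\varphi=(\tau^\eps-f)\cdot\varphi(H)+\int\eps f\cdot\varphi .
\]
So $v$ satisfies \eqref{EL}. Since $v(H)=0$, we have $s=\int\pa_dw=-U(H)=-\Lambda(\tau^\eps)/\eps$, and \eqref{decomp} follows.

It remains to locate $\tau^\eps$. Let $k=(1+|\tau^\eps|)^{p'-1}$. Then $|a|\le Ck$, and $m\le Ck^p$ by \eqref{mbound}. We apply \eqref{A3} on $Z_{-1}$, and on $\T\times(0,H)$ with the normalized measure. We obtain
\[
|\Lambda(\tau^\eps)|=\eps|s|\le C\eps\int|Dw|\le Ck\,\eps^{1/r}.
\]
By Lemma \ref{lemShear}, $\tau^\eps\in\mathcal K$. The data are thus normalized, and $|s|\le C$ by Proposition \ref{propSV}. We conclude by \eqref{Lmon}. \qed

\subsection{Construction of a refined approximation}

We impose the wall law on the flat boundary:
\begin{equation}\label{navier}
-\dive S(Du)+\na\pi=f,\quad\dive u=0\quad\mbox{in }\Omega,\qquad u|_{x_d=1}=0,\qquad u=\eps\F(\pa_du)\quad\mbox{at }x_d=0 .
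\end{equation}
The flow $\U_\tau$ solves \eqref{navier} if and only if $\Lambda(\tau)+\eps\G(\tau)=0$. Since $|\G(\tau)|\le C|\tau|^{p'-1}$, Lemma \ref{lemShear} shows that every root lies in $\mathcal K$. There, $\Lambda+\eps\G$ is continuous and strongly monotone, by \eqref{Lmon} and \eqref{semi}. It also points outwards on $\pa\mathcal K$. Hence it has exactly one root $\hat\tau$, and $|\hat\tau-f/2|\le C\eps$.

We set $\unav=\U_{\hat\tau}$ and $\hat\xi=\Theta(\hat\tau)$, and we define
\[
\uapp=\unav+\eps\big(u_{bl}^{\hat\xi}(\cdot/\eps)-\F(\hat\xi)\big)\quad\mbox{in }\Omega,\qquad\uapp=\eps\,u_{bl}^{\hat\xi}(\cdot/\eps)\quad\mbox{in }R^\eps .
\]
The wall law ensures that $\uapp$ has no jump at $x_d=0$. The approximation of \cite{GW} uses instead a linear profile up to a height of order $\eps|\ln\eps|$.

\subsection{Error estimates}

\begin{Theorem}\label{thError} {\bf (Error estimates)}
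For all $d\ge2$ and all $\Obl$ satisfying \eqref{geom},
\[
\|u^\eps-\uapp\|_{W^{1,p}(\Omega^\eps)}\le
\begin{cases}
C\,\eps^{1+\frac1p}&\mbox{if }1<p\le2,\\
C\,\eps^{\frac1{p-1}+\frac1p}&\mbox{if }p\ge2 .
\end{cases}
\]
\end{Theorem}

\begin{Theorem}\label{thWall} {\bf (Wall law)}
Let $\Omega^\eps_N=\Omega\cap\{x_d>N\eps|\ln\eps|\}$, where $N=N(p,d)$ is large enough.
\begin{description}
\item[i)] For all $p$ and $d$,
\begin{gather*}
\lim_{\eps\to0}\ \eps^{-1-\frac1p}\,\|u^\eps-\unav\|_{L^p(\Omega)}=\|u_{bl}^{\xi^0}-\F(\xi^0)\|_{L^p(\T\times(0,\infty))},\\
\int_{\Omega^\eps}f\cdot u^\eps=\int_\Omega f\cdot u^0+2^{-p'/2}\lambda(f)\,\eps+O(\eps^2).
\end{gather*}
\item[ii)] If $d=2$ or $p\le2$,
\[
\|u^\eps-\unav\|_{L^1(\Omega)}+\|u^\eps-\unav\|_{L^p(\Omega_N^\eps)}+\|V(Du^\eps)-V(D\unav)\|_{L^2(\Omega_N^\eps)}\le C\eps^2 .
\]
If $d\ge3$ and $p>2$, the same holds with $\eps^{p'}$ in place of $\eps^2$.
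\item[iii)] If $p\le2$, then $\|u^\eps-\unav\|_{W^{1,p}(\Omega_N^\eps)}\le C\eps^2$.
\end{description}
\end{Theorem}

{\em Proof of Theorem \ref{thError}.} We apply Proposition \ref{propStab} to the data $(\tau^\eps,\eps f,1/\eps)$ and $(\hat\tau,0,\infty)$. Here $\rho\le C\eps$, $w_0=u_{bl}^{\hat\xi}$ and $s_0=\F(\hat\xi)$. We have $\Lambda(\tau^\eps)-\Lambda(\hat\tau)=-\eps(s-s_0)$. By \eqref{Lmon} and \eqref{stab1},
\begin{equation}\label{dtau}
|\tau^\eps-\hat\tau|\le C\eps|s-s_0|\le C\eps^{1+\kappa},\qquad\mbox{and}\qquad|\tau^\eps-\hat\tau|\le C\eps^2\quad\mbox{if }d=2 .
\end{equation}
The last bound comes from \eqref{stab2}, since $\HH$ is a line when $d=2$. By \eqref{decomp},
\begin{equation}\label{graddiff}
\na(u^\eps-\uapp)=\one_\Omega\na(\U_{\tau^\eps}-\U_{\hat\tau})+\big(\na(w-w_0)\big)(\cdot/\eps).
\end{equation}
By \eqref{Llip}, the first term has $L^p$ norm at most $C\eps^{2(1+\kappa)/r}=C\eps^{2\kappa}$. By \eqref{stab1}, the second has $L^p$ norm at most $C\eps^{\kappa+1/p}$. Since $\kappa>1/p$, and since $u^\eps-\uapp$ vanishes for $x_d<-\eps$, Poincar\'e's inequality concludes the proof. \qed

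{\em Proof of Theorem \ref{thWall}.} In $\Omega$, we have
\[
u^\eps-\unav=(\U_{\tau^\eps}-\U_{\hat\tau})+\eps(w(\cdot/\eps)-s).
\]
The first term is controlled by \eqref{Llip} and \eqref{dtau}. Note that $1+\kappa$ equals $2$ for $p\le2$, and $p'$ for $p>2$. By \eqref{SV}, the second term is $O(\eps^2)$ in $L^1(\Omega)$, and in $W^{1,p}(\Omega_N^\eps)$ if $N$ is large. By \eqref{SV} and \eqref{A1}, we also have $\|V(Du^\eps)-V(D\U_{\tau^\eps})\|_{L^2(\Omega_N^\eps)}\le C\eps^2$. This proves ii) and iii).

For i), we use Proposition \ref{propStab} with $\tau_0=f/2$. It shows that $w-s$ converges to $u_{bl}^{\xi^0}-\F(\xi^0)$ in each $L^p(Z_n)$. The tails are uniformly small by \eqref{SV}. Since $\|\U_{\tau^\eps}-\U_{\hat\tau}\|_{L^\infty}\le C\eps^{1+\kappa}=o(\eps^{1+1/p})$, the limit follows.

Finally, let $q(\tau)=\int_0^1f\cdot\U_\tau$. By \eqref{decomp} and Proposition \ref{propSV}, the flow rate is $q(\tau^\eps)+O(\eps^2)$. Fubini's theorem and an integration by parts give
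\[
h(\tau):=q(\tau)+\tfrac12f\cdot\Lambda(\tau)=\int_0^1(\tfrac12-t)\,f\cdot\Theta(\tau-tf)\,dt
=\tfrac12\Gamma(\tau)+\tfrac12\Gamma(\tau-f)-\int_0^1\Gamma(\tau-tf)\,dt .
\]
So $\na h(\tau)=\frac12\Theta(\tau)+\frac12\Theta(\tau-f)-\Lambda(\tau)$ is Lipschitz on $\mathcal K$, and vanishes at $f/2$. Therefore
\[
q(\tau^\eps)=h(\tau^\eps)+\tfrac\eps2f\cdot s=q(f/2)+\tfrac\eps2f\cdot s+O(\eps^2).
\]
By \eqref{stab2} and \eqref{formulaF}, $f\cdot s=\lambda(f)|\xi^0|+O(\eps)$. \qed

\subsection{Optimality}

In this paragraph, the constants and the smallness of $\eps$ may depend on $\Obl$. We write $\mathcal E^\eps=\|u^\eps-\uapp\|_{W^{1,p}(\Omega^\eps)}$.

\begin{Theorem}\label{thOpt} {\bf (Lower bounds)}
\begin{description}
\item[i)] Let $d=2$ and $p\le2$. If $\Obl\supset\{y_2>-\ell\}$ for some $\ell>0$, then $\mathcal E^\eps\ge c\,\eps^{1+1/p}$. This covers all the walls of \cite{GW}.
\item[ii)] Let $\Obl=\{y_d>-\ell\}$ with $0<\ell\le1$. For all $p$ and $d$, one has $\mathcal E^\eps\ge c\,\eps^{1+1/p}$ and $\|u^\eps-\unav\|_{L^1(\Omega^\eps_N)}\ge c\,\eps^2$.
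\item[iii)] Let $p>2$. For every $d$, there is $\Obl$ such that $\mathcal E^\eps\ge c\,\eps^{\frac1{p-1}+\frac1p}$. If $d=3$ and $f=e_1$, then for every $\eta>0$ there is a wall given by a Lipschitz graph such that $\mathcal E^\eps\ge c\,\eps^{\frac1{p-1}+\frac1p+\eta}$.
\end{description}
\end{Theorem}

{\em Proof.} We keep the notation of the proof of Theorem \ref{thError}. Let $\beta>0$ be defined by $\Theta'(f/2)f=\beta f$.

\medskip
i) We may take $f=e_1$. Let $Q$ be the symmetric gradient of the minimizer for $(f/2,0,\infty)$. By homogeneity, $Dv_0=(1+O(\eps))\,Q$. In the plane, local weak solutions of the homogeneous system have a H\"older continuous stress \cite[Theorem 1.1]{DKS}. So $Q$ is continuous in $\Obl$. By \eqref{meanstress}, the mean of $S(Q)_{12}$ on $\{y_2=0\}$ equals $1/2$. Hence $|Q|\ge c$ on a ball $B$, with closure in $\Obl$, centered at a point $y^0$ of this line.

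Suppose that $\mathcal E^\eps=o(\eps^{1+1/p})$ along a sequence. By \eqref{graddiff}, $\|D(w-w_0)\|_{L^p(B)}=o(\eps)$. Using \eqref{dtau}, we deduce that
\[
Dv=Dv_0-\eps\beta\,y_2^+A(f)+o(\eps)\qquad\mbox{in }L^p(B).
\]
Let $\varphi\in C_c^\infty(B)$ be divergence-free. Then $\int f\cdot\varphi=0$, and so $\int(S(Dv)-S(Dv_0)):D\varphi=0$. Since $p\le2$, \eqref{A1} gives $|S(P+P')-S(P)|\le C|P'|$ whenever $|P|\ge c$. We can thus divide by $\eps$ and pass to the limit:
\[
\int y_2^+\,S'(Q)A(f):D\varphi=0 .
\]
Now we concentrate $\varphi$ at $y^0$. With $M=S'(Q(y^0))A(f)$, we get $\int_{\R^2}y_2^+M:D\varphi=0$ for all divergence-free $\varphi\in C_c^\infty(\R^2)$. For $\varphi=\na^\perp\phi$, this reads $M_{12}\int_\R\phi(y_1,0)\,dy_1=0$. But $M_{12}=S'(Q(y^0))A(f):A(f)>0$, a contradiction.

\medskip
ii) Here $v_0=\hat\xi\,(y_d+\ell)^+$ and $\F(\xi)=\ell\xi$. The exact solution is $\U_{\tau^\eps}$, extended to $(-\eps\ell,1)$, with $\tau^\eps=\frac12(1-\eps\ell)f$. In $R^\eps$, the gradient of $\uapp$ is constant, while $f\cdot\pa_d^2u^\eps\le-c$. This gives the first bound. Moreover,
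\[
-\Lambda(\tau^\eps)-\eps\G(\tau^\eps)=\int_{-\eps\ell}^0\big(\Theta(\tau^\eps-tf)-\Theta(\tau^\eps)\big)\,dt=\tfrac12\beta\ell^2\eps^2f+O(\eps^3).
\]
As $\Lambda+\eps\ell\,\Theta$ is Lipschitz on $\mathcal K$, we get $|\tau^\eps-\hat\tau|\ge c\eps^2$. Both vectors are parallel to $f$. So the formula for $\U_\tau$ gives $|u^\eps-\unav|\ge c\eps^2$ for $0<x_d<\frac12$.

\medskip
iii) First take $\Obl=\{y_d>0\}\cup\{-1<y_d<-\frac12\}$. In the lower component, the boundary layer vanishes. There, $u^\eps$ is a Poiseuille flow of width $\eps/2$, whose gradient has $L^p$ norm $c\,\eps^{\kappa+1/p}$.

For the second claim, let $0<\alpha<\frac12$ and
\[
\Obl=\{y_3>\gamma(y_2)\},\qquad\gamma(y_2)=\min(0,|y_2|/\alpha-1)\quad\mbox{for }|y_2|\le\tfrac12 .
\]
This set is invariant under translations and reflections in $y_1$. By uniqueness, $\F(e_1)$ and $\hat\tau$ are parallel to $e_1$, and $v_0=\phi(y_2,y_3)e_1$. In the groove, $\phi$ is $p$-harmonic, and it vanishes on the sides.

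For $0<t<1$, let $I(t)$ be the integral of $|\na\phi|^p$ over the part of the groove where $y_3<t-1$. The section $\{y_3=t-1\}$ has length $2\alpha t$. Testing the equation with $\phi$, and using Poincar\'e's inequality on this section, we find for almost every $t$
\[
I(t)\le\int_{y_3=t-1}|\na\phi|^{p-1}|\phi|\,dy_2\le2\alpha t\,I'(t).
\]
Hence $I(t)\le Ct^{1/(2\alpha)}$.

Let $G_t$ be the cylinder, parallel to $e_1$, over the disk of center $(0,t/2-1)$ and radius $\alpha t/8$. It lies in the part of the groove just considered. We test the equation of $v$ with $\zeta(y_2,y_3)e_1$, where $\zeta$ is a standard cut-off function on this disk. This gives
\[
\eps t^2\le Ct^{-1}\int_{G_t}|Dv|^{p-1},\qquad\mbox{so that}\qquad\|Dv\|_{L^p(G_t)}\ge c\,(\eps t^3)^\kappa .
\]
Take $t=\eps^{\eta/3}$, and $\alpha$ so small that $\eta/(6\alpha p)>\kappa+\eta$. Then $\|Dv\|_{L^p(G_t)}\ge c\,\eps^{\kappa+\eta}$, whereas $\|Dv_0\|_{L^p(G_t)}=o(\eps^{\kappa+\eta})$. We conclude by \eqref{graddiff}. \qed

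\subsection{Comments on the wall law}\label{secComment}

In the plane, \eqref{navier} is Navier's condition $u_2=0$, $u_1=\eps\lambda\,\pa_2u_1$, whatever the value of $p$. One minimization problem gives $\lambda$. If the wall lies between the depths $\ell_1\le\ell_2$, then $\ell_1\le\lambda\le\ell_2$, by monotonicity. For $d\ge3$ and $p\ne2$, Theorem \ref{thSlip} shows that anisotropy cannot be described by a slip tensor, as it is for Newtonian fluids. One must use \eqref{formulaF}.

Two questions are not settled here, both for $p>2$. First, the exponent in Theorem \ref{thError} is optimal in the class \eqref{geom}, and among Lipschitz graphs in dimension three. We do not know whether it can be raised for planar graphs. Second, for $d\ge3$, we prove the accuracy $\eps^2$ for the flow rate, but only $\eps^{p'}$ for the full velocity outside the boundary layer. The reason is that \eqref{stab2} does not control the component of the slip that is orthogonal to the stress.

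\section{Appendix: functional inequalities and the regularity lemma}

\subsubsection*{Algebraic inequalities}

The functions $\psi_k$ and their conjugates satisfy the $\Delta_2$ condition, uniformly in $k$. For symmetric matrices $P,Q$, for $s,t\ge0$ and for $\eta>0$,
\begin{gather}
\begin{gathered}
\big(S(Q+P)-S(Q)\big):P\ \sim\ W(Q+P|Q)\ \sim\ |V(Q+P)-V(Q)|^2\ \sim\ \psi_{|Q|}(|P|),\\
|S(Q+P)-S(Q)|\le C\psi'_{|Q|}(|P|),
\end{gathered}\label{A1}\\
\psi_k'(s)\,t\le\eta\,\psi_k(s)+C_\eta\psi_k(t).\label{A2}
\end{gather}
See \cite{DE}, or \cite[Section 2]{DKS}. The statement on $W$ follows from the first equivalence by integration along the segment $[Q,Q+P]$.

For matrix fields on a probability space, with $\mathcal D=\int\psi_{|Q|}(|P|)$, one has
\begin{equation}\label{A3}
\|P\|_{L^p}\le C\big(\mathcal D^{1/p}+\mathcal D^{1/r}\|Q\|_{L^p}^{1-p/r}\big).
\end{equation}
In particular, $\|P\|_{L^p}\le C\mathcal D^{1/r}$ when $\mathcal D$ and $\|Q\|_{L^p}$ are bounded. For $p\ge2$, \eqref{A3} follows from $\psi_k(t)\ge t^p/p$. For $p<2$, it follows from H\"older's inequality, which gives $\|P\|_{L^p}^2\le C\mathcal D\,(\|P\|_{L^p}+\|Q\|_{L^p})^{2-p}$.

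Finally, $\na_Q[W(Q+P|Q)]=S(Q+P)-S(Q)-S'(Q)P$. If $|Q|$ stays in a compact subset of $(0,\infty)$, then
\begin{equation}\label{A4}
\big|\na_Q[W(Q+P|Q)]\big|\le C\psi(|P|),\qquad\mbox{and}\qquad\big|\na^2_Q[W(Q+P|Q)]\big|\le C\psi(|P|)\quad\mbox{if }p\ge2 .
\end{equation}
For $|P|\le|Q|/2$, this is Taylor's formula. Otherwise, each term is bounded by $C|P|^p$.

\subsubsection*{Korn inequality and truncation}

We use the following results of \cite[Section 6]{DRS}. Let $G$ be a ball or a cube, and let a bar denote the mean over $G$. Let $\Psi$ be an $N$-function that satisfies the $\Delta_2$ condition together with its conjugate. Then
\[
\int_G\Psi(|w-\overline w|)\le C\int_G\Psi(|\na w|),\qquad\int_G\Psi(|\na w-\overline{\na w}|)\le C\int_G\Psi(|Dw-\overline{Dw}|).
\]
Moreover, if $\overline h=0$, there is a field $\mathcal Bh$ with zero trace such that $\dive\mathcal Bh=h$ and $\int_G\Psi(|\na\mathcal Bh|)\le C\int_G\Psi(|h|)$. The constants depend only on $G$ and on the two $\Delta_2$ constants.

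If $w$ is defined on $Z_n$, periodicity implies that only the last column of $\overline{\na w}$ can be nonzero. So $|\overline{\na w}|\le C|\overline{Dw}|$, and Jensen's inequality gives
\begin{equation}\label{Korn}
\int_{Z_n}\Psi(|w-\overline w|)+\Psi(|\na w|)\le C\int_{Z_n}\Psi(|Dw|).
\end{equation}

\begin{Lemma}\label{lemK}
Let $w\in X_H$ and $0\le n<H$. There is a field $K_nw\in X_\infty$, equal to $w$ for $y_d<n$ and constant for $y_d>n+1$, such that
\[
\int_{Z_n}\psi(|\na K_nw|)\le C\int_{Z_n}\psi(|Dw|).
\]
\end{Lemma}

{\em Proof.} Let $\chi(y_d)$ be a smooth cut-off function, equal to $1$ at $y_d=n$ and to $0$ at $y_d=n+1$. Since $\langle w_d\rangle=0$, the mean $\overline w$ over $Z_n$ is horizontal, and $\chi'w_d$ has zero mean. Set $K_nw=\overline w+\chi(w-\overline w)-\mathcal B(\chi'w_d)$ in $Z_n$, and $K_nw=\overline w$ above. The estimate follows from \eqref{Korn}. \qed

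\subsubsection*{Proof of Lemma \ref{lemReg}}

We prove the following claim. There are $\theta\in(0,\frac12)$ and $\eta,C_1>0$ such that, if $k/2\le|Q|\le2/k$ and $\Phi\le\eta$, one can find a symmetric trace-free matrix $Q'$ with
\[
|Q'-Q|\le C_1\Phi^{1/2},\qquad\frac1{|\theta B|}\int_{\theta B}\psi(|Dv-Q'|)\le\frac\Phi4 .
\]
Admit the claim, and decrease $\eta$. We can then iterate it on the balls $\theta^iB$, since the successive matrices stay within $2C_1\Phi^{1/2}$ of $Q$. They converge to $Dv(y)$, which proves the lemma.

By scaling, we may take $B=B_1$. The constants $C_1$ and $\theta$ are fixed below. Suppose that the claim fails along a sequence $v_j$, with $Q_j\to Q$ and $0<\Phi_j=\sigma_j^2\to0$. Set
\[
\Psi_j(t)=\sigma_j^{-2}\psi(\sigma_jt),\qquad S_j(P)=\sigma_j^{-1}\big(S(Q_j+\sigma_jP)-S(Q_j)\big),\qquad w_j=\sigma_j^{-1}(v_j-Q_jy-r_j).
\]
The functions $\Psi_j$ are multiples of $\psi_{1/\sigma_j}$, so the inequalities above hold for them uniformly in $j$. By those of Korn and Poincar\'e, we can choose rigid motions $r_j$ such that
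\[
\int_{B_1}\Psi_j(|w_j|)+\Psi_j(|\na w_j|)\le C .
\]
Thus, along a subsequence, $w_j\rightharpoonup w$ in $W^{1,\min(2,p)}(B_1)$, and the norm of $w$ is at most $C$.

We have $\int S_j(Dw_j):D\varphi=0$ for all divergence-free $\varphi\in W_0^{1,p}(B_1)$. By \eqref{A4}, $|S_j(P)-S'(Q_j)P|\le C\sigma_j\Psi_j(|P|)$. Hence $w$ solves the Stokes system with the constant, positive definite viscosity tensor $S'(Q)$. By interior regularity for this linear system, $w$ is smooth in $B_1$, and $\|w\|_{C^2(B_{1/2})}\le C_1$ with $C_1=C_1(k,p,d)$.

Let $z_j=w_j-w$. We first show that
\begin{equation}\label{strong0}
\int_{B_{3/4}}\Psi_j(|z_j|)\to0 .
\end{equation}
Let $\varrho_t$ be a mollifier at a scale $t<\frac14$. By convexity, $\int_{B_{3/4}}\Psi_j(|w_j-w_j*\varrho_t|)\le\int_{B_1}\Psi_j(t|\na w_j|)\le Ct$. On $B_{3/4}$, $w_j*\varrho_t\to w*\varrho_t$ uniformly as $j\to\infty$, and $w*\varrho_t\to w$ uniformly as $t\to0$. This proves \eqref{strong0}.

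Now let $\zeta\in C_c^\infty(B_{3/4})$ be nonnegative and equal to $1$ on $B_{1/2}$. We test the equation of $w_j$ with $\zeta z_j-\mathcal B(\na\zeta\cdot z_j)$, where $\mathcal B$ acts on $B_{3/4}$. Since $|S_j(P)|\le C\Psi_j'(|P|)$, \eqref{A2} and \eqref{strong0} yield $\int\zeta S_j(Dw_j):Dz_j\to0$. Also, $S_j(Dw)$ converges uniformly on $B_{3/4}$ and $Dz_j\rightharpoonup0$, so $\int\zeta S_j(Dw):Dz_j\to0$. Subtracting and using \eqref{A1}, we obtain $\int_{B_{1/2}}\Psi_j(|Dz_j|)\to0$.

Finally, let $Q_j'=Q_j+\sigma_jDw(0)$. Then $|Q_j'-Q_j|\le C_1\sigma_j$, and
\[
\limsup_{j\to\infty}\frac1{\sigma_j^2|B_\theta|}\int_{B_\theta}\psi(|Dv_j-Q_j'|)\le\frac C{|B_\theta|}\int_{B_\theta}|Dw-Dw(0)|^2\le CC_1^2\theta^2 .
\]
If $\theta$ was chosen so that $CC_1^2\theta^2<\frac14$, this is a contradiction. \qed

\end{document}
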